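# The Landau–Lifshitz–Gilbert equation in BMO: global well-posedness, uniqueness of weak solutions, and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Landau–Lifshitz–Gilbert equation on $\mathbb R^n$ is globally well posed for all data with small BMO seminorm, as conjectured by Lin, Lai and Wang. No restriction on the range of the data is needed, and the result extends to compact Kähler targets. For the sphere, the solution is unique among all weak solutions that are small in BMO. Two constructions show the limits of these results. In dimensions $n\ge3$, smooth data that are arbitrarily small in $\dot B^0_{\infty,q}$, $q>2$, can blow up. In every dimension, constant data admit nonconstant solutions with $\sqrt t\,\|\nabla m(t)\|_\infty$ arbitrarily small and tending to zero as $t\to0$.

## 1. Introduction

Fix $n\ge1$ and $\lambda>0$. The Landau–Lifshitz–Gilbert equation for a map $m:\mathbb R^n\times(0,T)\to\mathbb S^2$ with initial datum $g$ is
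$$
\partial_tm=-m\times\Delta m-\lambda\, m\times(m\times\Delta m)=\lambda\Delta m-\operatorname{div}(m\times\nabla m)+\lambda|\nabla m|^2m. \tag{1}
$$
Write $\langle f\rangle_B$ for the mean of $f$ over $B$, and set
$$
[f]_R=\sup\big\{\big\langle|f-\langle f\rangle_B|\big\rangle_B:\ B\text{ a ball of radius}\le R\big\},\qquad [f]_{\rm BMO}=[f]_\infty .
$$
Note that $[f]_R\le2\|f\|_\infty$. The supremum over the balls contained in $B$ is denoted $[f]_{{\rm BMO}(B)}$. We put $Q_r(x,t)=B_r(x)\times(t-r^2,t]$.

### Previous results

Melcher [17] proved global well-posedness for $n\ge3$ and $\|\nabla g\|_{L^n}$ small. Lin, Lai and Wang [15] proved global existence for $n\ge2$ when $g-e\in L^2$ for some $e\in\mathbb S^2$ and
$$\|\nabla g\|_{M^{2,2}}^2=\sup_{x,r}\,r^{2-n}\int_{B_r(x)}|\nabla g|^2$$
is small. They proved uniqueness among finite-energy solutions with small Morrey norm and $\nabla^2m\in L^2_{\rm loc}$. Poincaré's inequality gives $[g]_{\rm BMO}\le C\|\nabla g\|_{M^{2,2}}$, and they conjectured that smallness of $[g]_{\rm BMO}$ suffices [15, Remark 1.3(iii)]. For the harmonic map heat flow, which is semilinear, this is a theorem of Wang [21], following Koch–Tataru [14] and Koch–Lamm [13].

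The best result towards the conjecture that we know is due to Gutiérrez and de Laire [10, Theorem 1.1]. They assume that, for some $P\in\mathbb S^2$ and $\delta>0$,
$$\inf|g-P|^2\ge2\delta\quad\text{and}\quad[g]_{\rm BMO}\le c\,\delta^6 .$$
They obtain a global solution, unique among solutions that omit a cap and are small in the Koch–Tataru norm. Their proof uses stereographic projection, so the datum must omit a cap. Maps with small BMO seminorm need not do so: consider $\gamma(\varepsilon\log|x|)$, where $\gamma$ is a unit-speed curve with dense image.

### New results

We work in a more general setting. Let $\mathcal N\subset\mathbb R^d$ be a compact smooth submanifold without boundary, and let $J$ be a smooth field of skew-symmetric endomorphisms of $T\mathcal N$. With $\tau(u)$ the tension field, consider
$$\partial_tu=\big(\lambda-J(u)\big)\tau(u). \tag{2}$$
This includes all compact Kähler targets. Equation (1) is the case $\mathcal N=\mathbb S^2$, $J(y)\xi=y\times\xi$.

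Constants depend only on $n,\lambda,\mathcal N,J$ unless otherwise indicated. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. A solution is *regular* on a time interval $I$ if it lies in $C_b^\infty(\mathbb R^n\times I')$ for every compact interval $I'\subset I$.

**Theorem 1 (well-posedness).** There are $\varepsilon_0,\varepsilon_1>0$ with the following properties. Let $0<R\le\infty$, and let $g:\mathbb R^n\to\mathcal N$ be measurable with $[g]_R\le\varepsilon_0$.

(a) Equation (2) has a solution $u$, regular for $0<t\le R^2$ (for all $t>0$ if $R=\infty$), with $u(t)\to g$ in $L^2_{\rm loc}$ as $t\to0$. For these $t$,
$$[u(t)]_R\le C[g]_R\le\varepsilon_1,\qquad t^{k/2}\|\nabla^ku(t)\|_\infty\le C_k[g]_R\quad(k\ge1). \tag{3}$$

(b) If $\tilde u$ is the solution for another such datum $\tilde g$, then for all $k\ge0$,
$$t^k|\nabla^k(u-\tilde u)(x,t)|^2\le C_k\,t^{-n/2}\int e^{-|x-y|/\sqrt t}\,|g(y)-\tilde g(y)|^2\,dy. \tag{4}$$
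In particular, $\|u(t)-\tilde u(t)\|_{L^p}\le C\|g-\tilde g\|_{L^p}$ for $2\le p\le\infty$.

(c) Let $\hat u$ be a regular solution on $(0,T)$, $T\le R^2$, with $\hat u(t)\to g$ in $L^2_{\rm loc}$. If $\sup_t[\hat u(t)]_\rho\le\varepsilon_1$ for some $\rho>0$, then $\hat u=u$.

The case $R=\infty$ proves the conjecture. The case $R<\infty$ gives local well-posedness for arbitrary data in VMO.

The remaining results concern (1). A *weak solution* is an $\mathbb S^2$-valued map with $\nabla m,\partial_tm\in L^2_{\rm loc}$ that satisfies the last form of (1) in distributions. No energy inequality, stationarity condition or second derivatives are assumed. Weak solutions are known to be non-unique in general [2].

**Theorem 2 (weak solutions).** The constants in Theorem 1 can be chosen so that the following also hold.

(a) Let $m\in H^1(Q_r)$ be a weak solution with $[m(t)]_{{\rm BMO}(B_r)}\le\varepsilon_1$ for a.e. $t$. Then $m$ is smooth in $Q_{r/4}$, and $r^{2j+k}|\partial_t^j\nabla^km|\le C_{j,k}$ there.

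(b) Let $[g]_R\le\varepsilon_0$. Let $m$ be a weak solution on $\mathbb R^n\times(0,T)$, $T\le R^2$, with $m(t)\to g$ in distributions as $t\to0$. If $\operatorname{ess\,sup}_t[m(t)]_\rho\le\varepsilon_1$ for some $\rho>0$, then $m$ is the solution of Theorem 1.

For $g\in C_b^\infty$, let $S(t)g$ be the maximal regular solution and $T_*(g)$ its lifespan. We use the Besov seminorms
$$|f|_q=\|f\|_{\dot B^0_{\infty,q}}=\Big\|\sqrt t\,\|\nabla e^{t\Delta}f\|_\infty\Big\|_{L^q(dt/t)} .$$
For $q\le2$, the Carleson characterization of BMO gives $[f]_{\rm BMO}\le C|f|_q$, so Theorem 1 applies to data with $|g|_q$ small. The exponent $2$ is sharp. Fix $e\in\mathbb S^2$, and let $\mathcal D$ be the set of smooth maps $\mathbb R^n\to\mathbb S^2$ equal to $e$ outside a compact set.

**Theorem 3 (ill-posedness beyond BMO).** Let $2<q\le\infty$ and $\eta>0$.

(a) For every $g\in\mathcal D$ and $0<t_1<t_2<T_*(g)$, there is $\tilde g\in\mathcal D$, homotopic to $g$ relative to infinity, such that
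$$|\tilde g|_q<\eta,\qquad T_*(\tilde g)>t_2,\qquad\sup_{t_1\le t\le t_2}\|S(t)\tilde g-S(t)g\|_{C^1}<\eta .$$

(b) If $n\ge3$, there is $g\in C_b^\infty(\mathbb R^n;\mathbb S^2)$ with $|g|_q<\eta$ and $T_*(g)<\infty$.

Thus, in every dimension, arbitrarily large solutions are approximated by solutions with arbitrarily small Besov data.

The BMO condition in the uniqueness statements cannot be replaced by smallness of $\sqrt t\|\nabla m\|_\infty$.

**Theorem 4 (non-uniqueness).** For every $\eta>0$, equation (1) has a regular solution on $(0,\infty)$ such that $m(t)\to e$ in $L^2_{\rm loc}$ as $t\to0$, and
$$\sup_{t>0}\sqrt t\,\|\nabla m(t)\|_\infty\le\eta,\qquad\lim_{t\to0}\sqrt t\,\|\nabla m(t)\|_\infty=0,\qquad\sup_{t\ge1}\|m(t)+e\|_\infty\le\eta .$$

The non-uniqueness examples in [10] require strong damping and are self-similar, so $\sqrt t\|\nabla m\|_\infty$ is constant for them.

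Finally, the conclusions of [15] hold under the weaker hypothesis. Put $\kappa=\lambda/(1+\lambda^2)$ and $E(f)=\frac12\int|\nabla f|^2$.

**Corollary 5.** Let $g:\mathbb R^n\to\mathbb S^2$ satisfy $[g]_{\rm BMO}\le\varepsilon_0$, and let $m$ be the solution of Theorem 1.

(a) If $n\ge2$ and $\nabla g\in M^{2,2}$, with norm of any size, then $\sup_t\|\nabla m(t)\|_{M^{2,2}}\le C\|\nabla g\|_{M^{2,2}}$, and $m(t)\to g$ in $H^1_{\rm loc}$.

(b) If $g-e\in H^1$, then $m-e\in C([0,\infty);H^1)$ and $E(m(t))+\kappa\int_0^t\|\partial_tm\|_2^2\le E(g)$.

### Methods

Theorem 1 follows from one weighted energy estimate, without gauges or coordinates on the target. We use the seminorm of [14]. The weight is related to Alinhac's ghost weight [1] and to the bounded subharmonic weights in the Wolff–Uchiyama approach to Carleson embeddings.

Theorem 2 combines the conservation law of the sphere, the commutator theorem [6], and a pointwise interpolation inequality of the type in [16]. BMO smallness was used for harmonic maps into spheres in [18], and for $p$-harmonic flows with assumed second derivatives in [12].

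Theorem 3 uses Nash's spirals [19] and the topological blow-up mechanism of [4, 7]. Theorem 4 uses a martingale construction in the spirit of Kahane [11]. See [3, 5] for related phenomena in the Navier–Stokes equations.

## 2. Standard facts

Let $\Pi$ be the nearest-point projection onto $\mathcal N$. The matrix $\hat J(y)=J(\Pi y)D\Pi(\Pi y)$ is skew-symmetric. For $\mathcal N$-valued maps, (2) reads
$$\partial_tu=(\lambda-\hat J(u))\Delta u-\lambda\sum_jD^2\Pi(u)(\partial_ju,\partial_ju).$$
Cut off $\hat J$ and $D^2\Pi$ away from $\mathcal N$. The system then has the form
$$\partial_tu=\operatorname{div}(A(u)\nabla u)+B(u)(\nabla u,\nabla u),\qquad A(y)\xi\cdot\xi=\lambda|\xi|^2, \tag{5}$$
where $A,B\in C_b^\infty(\mathbb R^d)$ and $B(y)$ is bilinear. We use two standard consequences of the Schauder theory of linear parabolic systems [9, 20].

**(F1) Interior estimates.** Let $u,\tilde u$ be $\mathcal N$-valued distributional solutions of (5) in $Q_r$, with $r|\nabla u|,\,r|\nabla\tilde u|\le\Lambda$. Then they are smooth, and on $Q_{r/2}$,
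$$r^{2j+k}|\partial_t^j\nabla^ku|\le C_{j,k,\Lambda},\qquad r^{2k}|\nabla^k(u-\tilde u)|^2\le C_{k,\Lambda}\big\langle|u-\tilde u|^2\big\rangle_{Q_r}.$$

Indeed, testing (5) with a spatial mollifier shows that $u$ is $\frac12$-Hölder in time. Hence $A(u)$ is Hölder continuous, and the divergence-form Schauder estimate makes $\nabla u$ Hölder continuous. Bootstrapping gives the first bound. The difference $u-\tilde u$ then solves a homogeneous linear parabolic system with controlled smooth coefficients, which gives the second.

**(F2) Local theory.** Each $g\in C_b^\infty(\mathbb R^n;\mathcal N)$ has a unique maximal regular solution on an interval $[0,T_*)$. If $T_*<\infty$, then $\|\nabla u(t)\|_\infty$ is unbounded as $t\uparrow T_*$.

Existence and uniqueness for (5) follow by contraction in parabolic Hölder spaces, and the continuation criterion follows from (F1). To check that $u$ stays on $\mathcal N$, put $\nu=u-\Pi(u)$. While $u$ is near $\mathcal N$, the vector $(\partial_t-\lambda\Delta)\nu$ lies in $T_{\Pi(u)}\mathcal N$. Therefore $(\partial_t-\lambda\Delta)|\nu|^2=-2\lambda|\nabla\nu|^2$, and the maximum principle gives $\nu=0$.

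## 3. Proof of Theorem 1

### The weight

**Lemma 6.** Let $0<\delta\le1$, and let $0\le H\in C_b^\infty(\mathbb R^n\times[0,T])$ satisfy
$$tH(x,t)\le\delta^2,\qquad\int_0^t\!\int_{B_{\sqrt t}(x)}H\le\delta^2t^{n/2}\qquad(x\in\mathbb R^n,\ 0<t\le T). \tag{6}$$
Then there is $w\in C_b^\infty(\mathbb R^n\times[0,T])$ with $1\le w\le5$ and
$$\partial_tw-\Delta w\le-\frac{c_n}\delta\big(H+|\nabla w|^2\big).$$

*Proof.* Let $\psi(t)=\int_0^te^{(t-s)\Delta}H(s)\,ds$. The times $s\ge t/2$ contribute at most $\delta^2$. For $s\le t/2$, the heat kernel is at most $Ct^{-n/2}e^{-|x-y|^2/4t}$. Covering $\mathbb R^n$ by balls of radius $\sqrt t$ and using (6), we get $0\le\psi\le a:=C_n\delta^2$.

Put $w=1+\delta(2-\psi/a)^2$. Then $|\nabla w|\le4\delta|\nabla\psi|/a$, and
$$\partial_tw-\Delta w=-\frac{2\delta}a\Big(2-\frac\psi a\Big)H-\frac{2\delta}{a^2}|\nabla\psi|^2\le-\frac{2H}{C_n\delta}-\frac{|\nabla w|^2}{8\delta}.\qquad\square$$

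For a regular solution $u$ on $[0,T]$, let $X_T(u)$ be the least $\delta\ge0$ for which $H=|\nabla u|^2$ satisfies (6). Since $u\in C_b^\infty$, this number is continuous in $T$ and tends to $0$ as $T\to0$. Given $x_0\in\mathbb R^n$ and $r>0$, write
$$\omega(x)=e^{-|x-x_0|/r},\qquad\text{so that }|\nabla\omega|\le\omega/r .$$

**Proposition 7.** There is $\delta_0>0$ with the following property. Let $u,\tilde u$ be regular solutions on $[0,r^2]$ with $X_{r^2}(u),X_{r^2}(\tilde u)\le\delta_0$, and put $v=u-\tilde u$. Then, for all $x_0$ and all $k\ge0$,
$$\sup_{t\le r^2}\int|v(t)|^2\omega+\int_0^{r^2}\!\!\int|\nabla v|^2\omega\le C\int|v(0)|^2\omega, \tag{7}$$
$$r^{2k}|\nabla^kv(x_0,r^2)|^2\le C_k\,r^{-n}\int|v(0)|^2\omega. \tag{8}$$

*Proof.* Apply Lemma 6 with $H=|\nabla u|^2+|\nabla\tilde u|^2$ and $\delta=2\delta_0$, and set $h=(H+|\nabla w|^2)^{1/2}$. By (5),
$$\partial_tv=\operatorname{div}(A(u)\nabla v+F)+f,\qquad|F|\le Ch|v|,\qquad|f|\le C(h|\nabla v|+h^2|v|).$$
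We have
$$\frac d{dt}\int|v|^2w\omega=2\int v\cdot\partial_tv\,w\omega+\int|v|^2\omega\,\Delta w+\int|v|^2\omega\,(\partial_tw-\Delta w).$$
Integrate by parts once in each of the first two integrals. Since $|\nabla(w\omega)|\le C(h+r^{-1})\omega$, their sum is at most
$$\int\Big(-2\lambda|\nabla v|^2+C(h+r^{-1})|v||\nabla v|+C(h+r^{-1})^2|v|^2\Big)\omega .$$
The third integral is at most $-\frac{c_n}{2\delta_0}\int h^2|v|^2\omega$. Young's inequality gives
$$\frac d{dt}\int|v|^2w\omega+\lambda\int|\nabla v|^2\omega\le\frac C{r^2}\int|v|^2w\omega+\Big(C-\frac{c_n}{2\delta_0}\Big)\int h^2|v|^2\omega ,$$
with $C$ independent of $\delta_0$. Fix $\delta_0\le\frac12$ so that the last term is nonpositive. Gronwall's inequality yields (7).

On $Q_{r/2}(x_0,r^2)$ both gradients are at most $2\delta_0/r$. Hence (8) follows from (7) and (F1). $\square$

### Smooth data

**Proposition 8.** If $\varepsilon_1$ is small enough, the following holds. Let $g\in C_b^\infty(\mathbb R^n;\mathcal N)$ with $[g]_R\le\varepsilon_1$, and let $u(t)=S(t)g$. Then every finite $t\in(0,R^2]$ satisfies $t<T_*(g)$ and
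$$X_t(u)\le\delta_0,\qquad[u(t)]_R\le C[g]_R,\qquad t^{k/2}\|\nabla^ku(t)\|_\infty\le C_k[g]_R\quad(k\ge1).$$

*Proof.* Fix $x_0$ and a finite $r\le R$. There is a point $y\in\mathcal N$ within distance $[g]_R$ of $\langle g\rangle_{B_r(x_0)}$. A chain of overlapping balls gives
$$|\langle g\rangle_{B_r(x)}-y|\le C(1+|x-x_0|/r)[g]_R .$$
Cover $\mathbb R^n$ by balls of radius $r$ and apply the John–Nirenberg inequality on each. This gives
$$\int|g-y|^2\omega\le Cr^n[g]_R^2. \tag{9}$$

Suppose that $T<T_*$, $T\le R^2$ and $X_T(u)\le\delta_0$. The constant map $y$ is a solution, so for every $r\le\sqrt T$ we may apply Proposition 7 with $\tilde u=y$. By (7), (8) and (9), $X_T(u)\le C[g]_R$. This is at most $\delta_0/2$ if $\varepsilon_1$ is small.

By continuity in $T$, we conclude that $X_T(u)\le\delta_0/2$ for all $T<T_*$ with $T\le R^2$. The claim about the lifespan follows from (F2), and the derivative bounds follow from (8) and (9).

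Finally, the mean oscillation of $u(t)$ on a ball of radius $r\le R$ is at most $C[g]_R$. For $r\ge\sqrt t$ this follows from (7) and (9). For $r\le\sqrt t$ it follows from the gradient bound. $\square$

### Rough data

Fix $\varepsilon_1$ small enough for Proposition 8 and for Section 4. We then take $\varepsilon_0$ to be a sufficiently small multiple of $\varepsilon_1$.

Let $[g]_R\le\varepsilon_0$, and let $\phi_j$ be a standard mollifier at scale $1/j\le R$. Then
$$\operatorname{dist}(\phi_j*g,\mathcal N)\le C\varepsilon_0,\qquad[\phi_j*g]_R\le[g]_R .$$
Hence $g_j=\Pi(\phi_j*g)$ belongs to $C_b^\infty(\mathbb R^n;\mathcal N)$ and satisfies $[g_j]_R\le C[g]_R\le\varepsilon_1$. Also, $g_j\to g$ boundedly almost everywhere.

By Proposition 8 and (7), the solutions $u_j=S(\cdot)g_j$ form a Cauchy sequence in $C([0,r^2];L^2(\omega\,dx))$ for every finite $r\le R$. Their derivatives are uniformly bounded away from $t=0$. The limit $u$ is therefore a regular solution for positive times, attains $g$, and satisfies (3). This proves (a).

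Passing to the limit in (8) gives (4). The $L^p$ bound follows from Young's inequality in $L^{p/2}$. This proves (b).

For (c), take $r<\min(\rho,\sqrt T)$. For small $s>0$, Proposition 8 applied to $\hat u(s)$ gives $X_{r^2}(\hat u(s+\cdot))\le\delta_0$. Apply (7) to $\hat u(s+\cdot)$ and $u_j$, and let $j\to\infty$ and $s\to0$. We obtain $\hat u=u$ on $(0,r^2]$, and (F2) gives equality afterwards. $\square$

### Proof of Corollary 5

Let $m$ be any regular solution of (1) on $[0,T]$. Then $\partial_tm\cdot\Delta m=\kappa|\partial_tm|^2$. Writing $E_\omega(f)=\frac12\int|\nabla f|^2\omega$, we get
$$\frac d{dt}E_\omega(m)+\kappa\int|\partial_tm|^2\omega=-\sum_j\int\partial_tm\cdot\partial_jm\;\partial_j\omega .$$
By the inequalities of Young and Gronwall, for $0<\sigma<1$,
$$E_\omega(m(t))+(1-\sigma)\kappa\int_0^t\!\!\int|\partial_tm|^2\omega\le e^{t/(2\sigma\kappa r^2)}E_\omega(m(0)). \tag{10}$$
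If $\nabla g\in L^2(\omega\,dx)$, then $\nabla g_j\to\nabla g$ in this space. So (10) also holds for the solution of Theorem 1.

For balls of radius $r\ge\sqrt t$, the Morrey bound follows from (10). For $r\le\sqrt t$, it follows from (3) and $[g]_{\rm BMO}\le C\|\nabla g\|_{M^{2,2}}$. Moreover, (10) gives $\limsup_{t\to0}E_\omega(m(t))\le E_\omega(g)$, so the weak convergence $\nabla m(t)\rightharpoonup\nabla g$ in $L^2(\omega\,dx)$ is strong. This proves (a).

Letting $r\to\infty$ and then $\sigma\to0$ in (10) gives the energy inequality. It implies that $m-e$ is continuous in $L^2$, and continuous in $H^1$ at $t=0$. By (4) with $\tilde g=e$, the map $m-e$ is locally bounded in $H^2$ for $t>0$. Interpolation completes the proof of (b). $\square$

## 4. Proof of Theorem 2

Let $\mathcal M$ be the Hardy–Littlewood maximal operator in $x$, and let $\Omega=\mathbb R^n\times(-\infty,0)$. We use two published results.

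**(CRW)** [6] If $\mathbb P$ is a matrix of second-order Riesz transforms and $1<p<\infty$, then $\|[b,\mathbb P]\|_{L^p\to L^p}\le C_p[b]_{\rm BMO}$.

**(DK)** This is a special case of the whole-space estimate for non-divergence systems in [8]. Let $1<p<\infty$, and let $a(x,t)$ be measurable $3\times3$ matrices with norm at most $\lambda+1$ and $a\xi\cdot\xi\ge\lambda|\xi|^2$. There is $\gamma_0(n,\lambda,p)>0$ with the following property. Suppose that, for some $R_0\in(0,1]$, we have $[a(\cdot,t)]_{R_0}\le\gamma_0$ for a.e. $t$. Then, for $\mu\ge\mu_0(n,\lambda,p,R_0)$ and all $v\in W^{2,1}_p(\Omega)$,
$$\|v\|_{W^{2,1}_p(\Omega)}\le C_p\|\partial_tv-a\Delta v+\mu v\|_{L^p(\Omega)} .$$
Here $W^{2,1}_p$ controls $v,\nabla v,\nabla^2v,\partial_tv$ in $L^p$. No regularity of $a$ in time is required.

**Lemma 9.** Let $u$ have locally integrable second derivatives in $B_1$, with $[u]_{{\rm BMO}(B_1)}\le\varepsilon$. Let $0\le\zeta\in C_c^1(B_1)$. Then, almost everywhere,
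$$\zeta^2|\nabla u|^2\le C\varepsilon\,\mathcal M(\zeta^2|\nabla^2u|)+C\varepsilon^2\|\nabla\zeta\|_\infty^2 .$$

*Proof.* Let $x$ be a Lebesgue point of $\nabla u$ with $\zeta(x)>0$, and put $r_0=\zeta(x)/(2\|\nabla\zeta\|_\infty)$. On $B_{r_0}(x)$ we have $\zeta\ge\zeta(x)/2$. Hence
$$\Gamma:=\sup_{r\le r_0}\langle|\nabla^2u|\rangle_{B_r(x)}\le4\zeta(x)^{-2}\mathcal M(\zeta^2|\nabla^2u|)(x).$$
Let $\varphi_r$ be a mollifier at scale $r\le r_0$. Poincaré's inequality, summed over dyadic scales, gives $|\nabla u(x)-\varphi_r*\nabla u(x)|\le Cr\Gamma$. Integration by parts gives $|\varphi_r*\nabla u(x)|\le C\varepsilon/r$. Choosing $r=\min(r_0,\sqrt{\varepsilon/\Gamma})$ yields $|\nabla u(x)|^2\le C\varepsilon\Gamma+C\varepsilon^2r_0^{-2}$. $\square$

To prove (a), rescale so that the cylinder is $Q_1=Q_1(0,0)$. Set
$$\varepsilon=\varepsilon_1,\qquad s=1+1/n,\qquad p=n+3 .$$
The constants below are independent of $\varepsilon\le1$.

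**Step 1: almost every time slice has second derivatives in $L^s_{\rm loc}$.** For a.e. $t$, the maps $u=m(t)\in H^1(B_1)$ and $f=\partial_tm(t)\in L^2(B_1)$ satisfy
$$f=\lambda\tau-D,\qquad\text{where }\ \tau=\Delta u+|\nabla u|^2u,\quad D=\operatorname{div}(u\times\nabla u).$$
By mollification, this identity can be tested with compactly supported functions in $H^1\cap L^\infty$. Test it with $\Psi\times u$, where $\Psi\in C_c^\infty(B_1;\mathbb R^3)$. Using $|u|=1$ and $u\cdot\partial_ju=0$, we obtain $u\times f=\lambda D+\tau$. Thus
$$\tau=\frac{\lambda f+u\times f}{1+\lambda^2}\in L^2,\qquad D=\frac{\lambda\, u\times f-f}{1+\lambda^2}\in L^2. \tag{11}$$

Take a small cube $K$ around any point of $B_1$. Extend $u|_K$ to $\hat u:\mathbb R^n\to\mathbb S^2$ by repeated even reflection, so that $[\hat u]_{\rm BMO}\le C\varepsilon$. Define
$$U(x)\xi=(\hat u(x)\cdot\xi,\ \hat u(x)\times\xi)\in\mathbb R^4 .$$
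Then $U^TU=I$.

For a scalar function $\varphi\in C_c^\infty(K)$, let $V=\nabla(\varphi u)$. The field $UV=(\nabla\varphi,\ \varphi\,u\times\nabla u)$ lies in $L^2$, and so does its divergence, by (11). With $\mathbb P=\nabla\Delta^{-1}\operatorname{div}$, it follows that $\mathbb P(UV)\in H^1\subset L^2\cap L^{2s}$. Since $\mathbb PV=V$,
$$V=U^T\mathbb P(UV)+U^T[U,\mathbb P]V .$$
By (CRW), for small $\varepsilon$ the operator $U^T[U,\mathbb P]$ has norm at most $\frac12$ on both $L^2$ and $L^{2s}$. The Neumann series gives $V\in L^{2s}$.

Hence $\Delta u=\tau-|\nabla u|^2u\in L^s_{\rm loc}$, and so $\nabla^2u\in L^s_{\rm loc}(B_1)$.

**Step 2: integrability in time.** Fix a nonnegative $\zeta\in C_c^\infty(B_{3/4}\times(-1,1))$ with $\zeta=1$ on $Q_{1/2}$. On $\Omega$, put
$$v=\zeta^2m,\qquad Z=\zeta^2|\nabla m|^2+\mathbf 1_{Q_1}.$$
Since $\zeta|\nabla m|\le Z$, we have $\zeta^2|\nabla^2m|\le|\nabla^2v|+CZ$. Lemma 9 therefore gives
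$$Z\le C_1\varepsilon\,\mathcal M(|\nabla^2v|+Z)+C_1\mathbf 1_{Q_1}. \tag{12}$$
By (11), we also have $|\Delta v|\le C(Z+|\partial_tm|\mathbf 1_{Q_1})$.

For a.e. $t$, the norms $\|Z(t)\|_s$ and $\|\nabla^2v(t)\|_s$ are finite by Step 1. Apply the maximal and Calderón–Zygmund inequalities, and absorb the terms containing $\varepsilon$. We get
$$\|Z(t)\|_s+\|\nabla^2v(t)\|_s\le C\big(1+\|\partial_tm(t)\|_{L^2(B_1)}\big).$$
As $s\le2$, this shows that $Z\in L^s(\Omega)$ and $v\in W^{2,1}_s(\Omega)$.

**Step 3: from $L^s$ to $L^p$.** Fix $\chi\in C_c^\infty(B_{7/8};[0,1])$ with $\chi=1$ on $B_{3/4}$. Define $a\xi=\lambda\xi-\chi\,m\times\xi$ on $Q_1$, and $a=\lambda I$ elsewhere. For $R_0\le1/16$,
$$[a(\cdot,t)]_{R_0}\le C(\varepsilon+R_0).$$
Fix $R_0$ small and then $\mu$ large. For all small $\varepsilon$, (DK) applies with both exponents $s$ and $p$ to $\mathcal L=\partial_t-a\Delta+\mu$. It also applies uniformly along the segment from $\lambda I$ to $a$. By the method of continuity, $\mathcal L$ is an isomorphism
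$$W^{2,1}_s\to L^s\qquad\text{and}\qquad W^{2,1}_s\cap W^{2,1}_p\to L^s\cap L^p,$$
and the inverses have norm at most $C$.

Equation (1) gives $|\mathcal Lv|\le CZ$. Thus $v=\mathcal L^{-1}(bZ)$ for a measurable vector field $b$ with $|b|\le C$. By (12), there is a measurable function $\vartheta$ with values in $[0,1]$ such that $Z$ is a fixed point of
$$\Phi(Y)=\vartheta\Big(C_1\varepsilon\,\mathcal M\big(|\nabla^2\mathcal L^{-1}(bY)|+|Y|\big)+C_1\mathbf 1_{Q_1}\Big).$$
Since $\mathcal M$ is sublinear, for small $\varepsilon$ the map $\Phi$ is a $\frac12$-contraction both on $L^s$ and on $L^s\cap L^p$. Its fixed point in the smaller space must equal $Z$, by uniqueness in the larger one. Therefore
$$\|Z\|_{L^p}\le2\|\Phi(0)\|_{L^s\cap L^p}\le C,\qquad\|v\|_{W^{2,1}_p}\le C .$$
Since $p>n+2$, the parabolic Sobolev embedding gives $|\nabla m|\le C$ on $Q_{1/2}$. Now (F1) proves (a).

Under the assumptions of (b), part (a) shows that $m$ is regular on $(0,T)$. The bound $[m(t)]_\rho\le\varepsilon_1$ then holds for every $t$. Since $|m|=|g|=1$, convergence in distributions implies convergence in $L^2_{\rm loc}$. Theorem 1(c) completes the proof. $\square$

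## 5. Relaxation of fast oscillations

In this section all data belong to $C_b^\infty(\mathbb R^n;\mathbb S^2)$. We write $g_N\rightsquigarrow g$ if $\liminf_NT_*(g_N)\ge T_*(g)$ and
$$\|S(t)g_N-S(t)g\|_{C^1}\to0\quad\text{locally uniformly for }t\in(0,T_*(g)).$$

**Lemma 10.** If $g_N\to g$ uniformly, then $g_N\rightsquigarrow g$.

*Proof.* Let $0<t_1<t_2<T_*(g)$. Choose $R$ such that $R^2\le t_1$, the ratio $t_2/R^2$ is an integer, and $[S(t)g]_R\le\varepsilon_0/2$ on $[0,t_2]$. Apply Theorem 1 and its $L^\infty$ estimate on successive intervals of length $R^2$. This gives $T_*(g_N)>t_2$ for large $N$, and uniform convergence on $\mathbb R^n\times[0,t_2]$. Then (4) with $k=1$, started at time $t-R^2$, gives convergence of the gradients for $t\in[t_1,t_2]$. $\square$

For $y\in\mathbb S^2$, let $\mathcal R_y\in SO(3)$ be the rotation by $\pi$ about the axis $y$.

**Lemma 11.** There is $\beta_0\in(0,1)$ with the following property. Suppose $G\in C_b^\infty(\mathbb R^n\times\mathbb R;\mathbb S^2)$ satisfies
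$$|G(x,\sigma)-g(x)|\le\beta_0,\qquad G(x,\sigma+\pi)=\mathcal R_{g(x)}G(x,\sigma).$$
Then the maps $g_N(x)=G(x,Nx_1)$ satisfy $g_N\rightsquigarrow g$ as $N\to\infty$.

*Proof.* Take $\beta_0\le\varepsilon_0/4$, and choose $R$ with $[g]_R\le\varepsilon_0/2$. Then $[g_N]_R\le\varepsilon_0$ for all $N$.

Fix $x_0$, put $y=g(x_0)$, and consider the frozen datum $f(x)=G(x_0,Nx_1)$. Since $|f-y|\le\beta_0$, Theorem 1 shows that $M(t)=S(t)f$ is global and $|\nabla M|\le Ct^{-1/2}$. It also gives $|M-y|\le C\beta_0$, which is at most $1$ if $\beta_0$ is small.

Equation (1) commutes with translations and with $SO(3)$. By uniqueness, translating $M$ by $\pi/N$ in $x_1$ gives $\mathcal R_yM$. The angle $\alpha$ between $M$ and $y$ is at most $\pi/3$, so
$$|M-y|=2\sin(\alpha/2)\le2\sin\alpha=|M-\mathcal R_yM|\le\frac C{N\sqrt t}.$$

On the other hand, $|g_N(x)-f(x)|\le C_G|x-x_0|$. Hence (4) gives $|(S(t)g_N)(x_0)-M(x_0,t)|\le C_G\sqrt t$ for $t\le R^2$. Since $x_0$ was arbitrary,
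$$\|S(t)g_N-g\|_\infty\le C_G\sqrt t+\frac C{N\sqrt t}\qquad(0<t\le R^2).$$
Thus $S(1/N)g_N\to g$ uniformly. Lemma 10 and the continuity of $t\mapsto S(t)g$ in $C^1$ finish the proof. $\square$

## 6. Proof of Theorem 3

Since $|f|_\infty\le C|f|_q$, we may assume $2<q<\infty$. Constants may now depend on $q$. Write $F_f(t)=\sqrt t\,\|\nabla e^{t\Delta}f\|_\infty$. The standard heat kernel bounds give
$$F_f(t)\le C\min\big\{\sqrt t\,\|\nabla f\|_\infty,\ [f]_{\rm BMO},\ t^{-n/2}\|f\|_1\big\}. \tag{13}$$

**Lemma 12.** Let $|f|_q<\infty$, and let $a,b\in C_c^\infty(\mathbb R^n;\mathbb R^3)$ satisfy $|a|,|b|\le\alpha$. Then
$$\limsup_{N\to\infty}|f+a\cos Nx_1+b\sin Nx_1|_q^q\le|f|_q^q+C\alpha^q .$$

*Proof.* Write the perturbation as $\partial_1z_N+r_N$, where $z_N=N^{-1}(a\sin Nx_1-b\cos Nx_1)$. The remainders $r_N$ have uniformly bounded gradients and tend to $0$ in $L^1\cap L^\infty$. By (13) and dominated convergence, $|r_N|_q\to0$.

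For large $N$ we have $\|z_N\|_\infty\le2\alpha/N$ and $\|\nabla^2z_N\|_\infty\le C\alpha N$. Hence
$$F_{\partial_1z_N}(t)\le C\alpha\min\{N\sqrt t,\ (N\sqrt t)^{-1}\}.$$
This majorant has norm $C\alpha$ in $L^q(dt/t)$, and its norm on $(1/N,\infty)$ tends to $0$. The norm of $F_f$ on $(0,1/N)$ also tends to $0$. Splitting the integral at $t=1/N$ proves the lemma. $\square$

### Proof of (a)

We first shrink $g$ into the unit ball to make its seminorm small. We then return to the sphere by adding many small spirals.

*Shrinking.* Let $\mu\in(0,1)$ be small. Choose a smooth function $\Theta:\mathbb R\to[0,\arccos\mu]$ equal to $\arccos\mu$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $L$, put $\theta(x)=\Theta(L^{-1}\log|x|)$.

Since $\log|x|\in{\rm BMO}$, we have $[\cos\theta]_{\rm BMO}\le C/L$. Also $\|\nabla\cos\theta\|_\infty\le C$ and $\|1-\cos\theta\|_1\le Ce^{2nL}$. Inserting these bounds in (13) gives $|\cos\theta|_q^q\le CL^{1-q}$.

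For large $L$, we have $\cos\theta=\mu$ on the support of $g-e$. Therefore
$$v_0:=g\cos\theta=\mu(g-e)+e\cos\theta .$$
Choose $\mu$ and then $L$ so that $|v_0|_q^q<\eta^q/2$.

*Adding spirals.* Fix a large integer $K$ with $K^{-1/2}\le\mu\beta_0$. We construct smooth maps $v_1,\dots,v_K$, equal to $e$ outside $B_{e^{2L}}$, such that
$$|v_k(x)|^2=\cos^2\theta(x)+\frac kK\sin^2\theta(x). \tag{14}$$
Put $g_k=v_k/|v_k|\in\mathcal D$, so that $g_0=g$.

Suppose $v_{k-1}$ has been constructed. The plane bundle $v_{k-1}^\perp$ over the contractible space $\mathbb R^n$ has a smooth orthonormal frame $(Y_1,Y_2)$. Set
$$V(x,\sigma)=v_{k-1}(x)+K^{-1/2}\sin\theta(x)\,\big(Y_1(x)\cos\sigma+Y_2(x)\sin\sigma\big),$$
and define $v_k(x)=V(x,N_kx_1)$. Then (14) holds by orthogonality.

Since $|v_{k-1}|\ge\mu$ pointwise, the map $G=V/|V|$ satisfies $|G-g_{k-1}|\le K^{-1/2}/\mu\le\beta_0$. It also has the symmetry required in Lemma 11. By Lemmas 11 and 12, we can choose $N_k$ so large that $T_*(g_k)>t_2$ and
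$$\sup_{[t_1,t_2]}\|S(t)g_k-S(t)g_{k-1}\|_{C^1}<\frac\eta K,\qquad|v_k|_q^q\le|v_{k-1}|_q^q+CK^{-q/2}.$$
The maps $g_k$ and $g_{k-1}$ are nowhere antipodal, so they are homotopic relative to infinity.

By (14), $v_K$ has unit length. Thus $\tilde g:=g_K=v_K$ satisfies
$$|\tilde g|_q^q\le\eta^q/2+CK^{1-q/2}.$$
Since $q>2$, this is less than $\eta^q$ if $K$ was chosen large. $\square$

### Proof of (b)

Adding variables on which the datum does not depend changes neither $|g|_q$ nor $T_*(g)$. So we may assume $n=3$. By (a), there is $g\in\mathcal D$ with $|g|_q<\eta$ that represents a nonzero element of $\pi_3(\mathbb S^2)$.

Suppose that $m(t)=S(t)g$ is global. By (10),
$$E(m(t))\le E(g),\qquad\int_0^\infty\|\partial_tm\|_2^2\,dt<\infty .$$
In particular, $m(t)-e$ is Lipschitz and lies in $L^2$, so it vanishes at infinity. The flow is continuous in the uniform norm, and hence preserves the homotopy class.

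For the vector field $W(x)=x/\max(|x|,r)$, integration by parts gives
$$\int\Big(\tfrac12|\nabla m|^2\operatorname{div}W-\sum_{i,j}\partial_im\cdot\partial_jm\;\partial_iW_j\Big)=\int\tau(m)\cdot(W\cdot\nabla)m .$$
A cutoff at infinity is harmless, because $W$ is bounded and $\nabla m\in L^2$. In dimension three, the left integrand equals $|\nabla m|^2/(2r)$ in $B_r$ and $|x\cdot\nabla m|^2/|x|^3\ge0$ outside $B_r$. The same computation works with any centre. Hence, for a.e. $t$,
$$[m(t)]_{\rm BMO}^2\le C\|\nabla m(t)\|_{M^{2,2}}^2\le C\|\tau(m(t))\|_2\|\nabla m(t)\|_2 .$$

Since $|\tau(m)|\le|\partial_tm|$, there is a time $t_0$ with $[m(t_0)]_{\rm BMO}\le\varepsilon_0$. Estimate (4), with $\tilde g=e$, now gives
$$\|m(t_0+t)-e\|_\infty\le Ct^{-3/4}\|m(t_0)-e\|_2\to0\qquad(t\to\infty).$$
So $g$ is null-homotopic, a contradiction. $\square$

## 7. Proof of Theorem 4

It suffices to treat $n=1$ and $e=(1,0,0)$. Let $\gamma(\theta)=(\cos2\theta,\sin2\theta,0)$, so that $\gamma(0)=\gamma(\pi)=e$. Fix a small $\beta>0$ and put $\beta_k=\beta/\sqrt k$. For positive integers $N_k$ to be chosen, define the $2\pi$-periodic functions
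$$\theta_0=\frac\pi2,\qquad\theta_k=\theta_{k-1}+\beta_k\sin\theta_{k-1}\,\sin N_kx,\qquad g_k=\gamma(\theta_k),$$
and let $u_k(t)=S(t)g_k$. Then $g_0=-e$, $0<\theta_k<\pi$, and $|g_k-g_{k-1}|\le2\beta_k$.

Let $y_k>0$ be the mean of $\theta_k(\pi-\theta_k)$ over a period. By the Riemann–Lebesgue lemma, as $N_k\to\infty$,
$$y_k\to y_{k-1}-\tfrac12\beta_k^2\,\langle\sin^2\theta_{k-1}\rangle\le y_{k-1}-\frac{\beta_k^2y_{k-1}^2}{2\pi^2}. \tag{15}$$
Here we used $\sin\theta\ge\theta(\pi-\theta)/\pi$ on $[0,\pi]$ and Jensen's inequality.

**Choice of parameters.** Suppose $g_{k-1}$ has been chosen with $T_*(g_{k-1})>1$. First choose $s_k>0$, with $s_1=1$ and $s_k\le s_{k-1}/2$ for $k\ge2$, such that
$$[g_{k-1}]_{\sqrt{s_k}}\le\beta_k,\qquad\sup_{t\le s_k}\|u_{k-1}(t)-g_{k-1}\|_\infty\le\beta_k .$$
For any $N_k$ we then have $[g_k]_{\sqrt{s_k}}\le5\beta_k\le\varepsilon_0$. By (3) and (4),
$$\sqrt t\,\|\partial_xu_k(t)\|_\infty+\|u_k(t)-g_{k-1}\|_\infty\le C\beta_k\qquad(0<t\le s_k). \tag{16}$$

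The rotation $\mathcal R_{\gamma(\theta)}$ maps $\gamma(\theta+h)$ to $\gamma(\theta-h)$. So Lemma 11 applies to $G(x,\sigma)=\gamma(\theta_{k-1}+\beta_k\sin\theta_{k-1}\sin\sigma)$. Using it and (15), choose $N_k$ so large that $T_*(g_k)>1$ and
$$\sup_{s_k\le t\le1}\|u_k(t)-u_{k-1}(t)\|_{C^1}\le2^{-k}\beta_k,\qquad y_k\le y_{k-1}-\frac{\beta_k^2y_{k-1}^2}{4\pi^2}. \tag{17}$$

**The limit.** Since $\sum\beta_k^2=\infty$, the second inequality in (17) forces $y_k\to0$. We have $|g_k-e|=2\sin\theta_k\le C\theta_k(\pi-\theta_k)$, so $g_k\to e$ in $L^1_{\rm loc}$. By boundedness, the convergence also holds in $L^2_{\rm loc}$.

By the first inequality in (17), $u_k(t)$ converges in $C^1$, locally uniformly for $t\in(0,1]$. The limit $m$ solves (1) and is regular by (F1). For $t\in[s_{k+1},s_k]$ we have $\|m(t)-u_k(t)\|_{C^1}\le\beta_k$. Together with (16), this gives
$$\sqrt t\,\|\partial_xm(t)\|_\infty+\|m(t)-g_{k-1}\|_\infty\le C\beta_k\qquad(s_{k+1}\le t\le s_k).$$
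Therefore $m(t)\to e$ in $L^2_{\rm loc}$ and $\sqrt t\,\|\partial_xm(t)\|_\infty\to0$ as $t\to0$.

The case $k=1$ gives $\|m(\frac12)+e\|_\infty\le C\beta$. Apply Theorem 1 from time $\frac12$, comparing with the constant solution $-e$. It extends $m$ to all positive times, with
$$\|m(t)+e\|_\infty+\sqrt t\,\|\partial_xm(t)\|_\infty\le C\beta\qquad(t\ge1).$$
Choosing $\beta$ with $C\beta\le\eta$ completes the proof. $\square$
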